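\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\e{\mathbf e}

\begin{document}

\title{The spectral type of $\beta$-odometers via Hofbauer towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the odometer in base $\beta$ and the horizontal flow on the natural extension of the $\beta$-transformation have singular spectrum for every $\beta>1$ outside a discrete set of algebraic numbers. The flow is weakly mixing unless $\beta$ is a Pisot number, and the odometer is weakly mixing for almost every $\beta$.
\end{abstract}

\maketitle

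\section{Introduction}

If $\tau$ is an invertible measure preserving transformation of a probability space, then every $f\in L^2$ has a {\em spectral measure} $\sigma_f$ on the circle, whose Fourier coefficients are the correlations $\langle f\circ\tau^n,f\rangle$. For a flow the definition is the same, with $\sigma_f$ a measure on the line. The spectrum is {\em singular} if every $\sigma_f$ is singular with respect to Lebesgue measure, and the system is {\em weakly mixing} if the constants are its only eigenfunctions. When both hold we say that the spectrum is {\em purely singular continuous}.

The simplest example is the dyadic odometer, which adds $1$, with carry, to a sequence of binary digits. Its suspension is the flow along the horizontal lines of the baker's map, and both systems have discrete spectrum. There is such a pair of systems for each real $\beta>1$. The powers of $2$ are replaced by the numbers $G_n$ of words of length $n$ in the $\beta$-shift, and the baker's map by the natural extension of $x\mapsto\beta x\pmod 1$. For the golden mean the $G_n$ are Fibonacci numbers and the odometer is isomorphic to a circle rotation.

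The spectrum of these odometers has been studied since the work of Solomyak \cite{Sol92} and of Grabner, Liardet and Tichy \cite{GLT}; see also \cite{BBLT,IST}. The known results concern {\em Parry numbers}, for which the expansion of $1$ is eventually periodic and the systems come from a substitution on a finite alphabet. Among these, the flow has discrete spectrum if $\beta$ is a Pisot number, by a theorem of Barge \cite{Bar}, and is weakly mixing otherwise \cite{Sol97}. Singularity of a continuous spectrum is harder to decide. For substitutions it follows if a certain Lyapunov exponent is less than half the logarithm of the Perron eigenvalue, and this inequality has been verified for various families, see \cite{BFGR,BGM,BS20,BS22,Sol25,Yaa}. There are only countably many Parry numbers, however. For the other bases the alphabet is infinite and, as far as we know, the spectral type has remained open. Other aspects of the odometer for general $\beta$ are treated in \cite{Bro}, and different tilings with a transcendental inflation factor are constructed in \cite{FGM}.

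In this paper we determine the spectral type for almost every base. Section~\ref{s:systems} describes both systems in terms of the Hofbauer tower. In Section~\ref{s:singular} we prove that they have singular spectrum for all $\beta$ outside a set of algebraic numbers that is finite in each compact subinterval of $(1,\infty)$; in particular this holds for every transcendental $\beta$. We do not decide singularity for the algebraic numbers in this set. Section~\ref{s:eigen} shows that the flow is weakly mixing for every non-Pisot $\beta$, and the odometer for Lebesgue almost every $\beta$. The last section contains examples and a consequence for $\beta$-substitutions.

The reduction of singularity to the growth of twisted matrix products is taken from \cite{BGM,BS20,BS22}, and the use of a gap between $L^1$ and $L^2$ norms goes back to Bourgain \cite{Bou}. What we add is a proof of the required strict inequality for the infinite matrices of the tower. It needs no numerical input and is locally uniform in $\beta$.

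\section{The Systems}\label{s:systems}

In this section we introduce the tower, the odometer and the flow. Throughout, $\beta>1$, $c=1-1/\beta$ and $\e(x)=\exp(2\pi\mathrm{i}x)$.

\subsection{The Hofbauer tower}
Put $\ell_0=1$ and
\[
d_{j+1}=\lceil\beta\ell_j\rceil-1,\qquad \ell_{j+1}=\beta\ell_j-d_{j+1}\qquad(j\ge0).
\]
Then $0<\ell_j\le1$, $0\le d_j\le d_1<\beta$ and $d_1\ge 1$. Infinitely many $d_j$ are non-zero, and
\begin{equation}\label{q:one}
1=\sum_{j=1}^n d_j\beta^{-j}+\ell_n\beta^{-n}=\sum_{j\ge1}d_j\beta^{-j}.
\end{equation}
The levels of the Hofbauer tower \cite{Hof} are the intervals $D_j=[0,\ell_j)$, which we keep distinct even if their lengths agree. The interval $\beta D_j$ consists of $d_{j+1}$ translates of $D_0$ followed by a translate of $D_{j+1}$. This gives a labelled graph on $\N_0=\{0,1,2,\dots\}$. From the vertex $j$ there are
\begin{itemize}
\item $d_{j+1}$ {\em returning} arrows to $0$, with labels $0,\dots,d_{j+1}-1$;
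\item one {\em climbing} arrow to $j+1$, with label $d_{j+1}$.
\end{itemize}
A path is determined by its initial vertex and its labels. The next lemma is the property of the tower on which the paper rests.

\begin{lemma}\label{l:sync}
For every finite path $w$ there is a path $w'$ starting at $0$ with the same labels. If $w$ contains a returning arrow, then $w$ and $w'$ end at the same vertex.
\end{lemma}

\begin{proof}
Suppose that after some steps $w$ is at $s$ and $w'$ is at $s'$, with $\ell_s\le\ell_{s'}$. This holds at the start. Then $d_{s+1}\le d_{s'+1}$, so the next label $a$ of $w$ is available at $s'$. If $w$ returns, then $a<d_{s+1}$, so both paths go to $0$ and they coincide from then on. If $w$ climbs, then either $w'$ returns, or it climbs and $\ell_{s+1}=\beta\ell_s-a\le\ell_{s'+1}$. As $\ell_0=1$, the inequality persists in each case.
\end{proof}

For a bounded function $V$ on $\N_0$ put
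\[
(AV)(j)=d_{j+1}V(0)+V(j+1),\qquad \Lambda(V)=\sum_{j\ge0}\beta^{-j}V(j).
\]
Then $A\ell=\beta\ell$, and $\Lambda(AV)=\beta\Lambda(V)$ by \eqref{q:one}. Let $G_n$ be the number of paths of length $n$ starting at $0$, and $u_n$ the number of those that also end at $0$. Splitting a path at its first return, or at its last visit to $0$, gives
\begin{equation}\label{q:G}
G_n=d_1G_{n-1}+\dots+d_nG_0+1=u_0+\dots+u_n .
\end{equation}
We have $(A^n\ell)(0)\le G_n\le\Lambda(A^n1)$, and $u_n$ is non-decreasing because there is a loop at $0$. Hence
\begin{equation}\label{q:count}
\beta^n\le G_n\le\beta^n/c,\qquad u_n\ge\beta^n/(n+1).
\end{equation}
The renewal theorem, applied to the aperiodic distribution $(d_j\beta^{-j})_{j\ge1}$, shows that $u_n\beta^{-n}$ has a positive limit.

\subsection{The odometer and the horizontal flow}
Let $\Omega$ be the set of left-infinite paths $\omega=(\cdots\omega_2\omega_1\omega_0)$. We write $a_n$ for the label of $\omega_n$, and $s_{n+1}$ and $s_n$ for its initial and terminal vertex. Every such path contains infinitely many returning arrows.

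The measure on $\Omega$ comes from the geometric natural extension of the $\beta$-transformation, due to Dajani, Kraaikamp and Solomyak \cite{DKS} and formulated for general Hofbauer towers by Bruin and Kalle \cite{BK}. Over each level one places a rectangle $R_j=D_j\times[0,c\beta^{-j})$. It is stretched horizontally and squeezed vertically by the factor $\beta$, and cut into one strip for each arrow leaving $j$. The strips are then stacked in the rectangles to which their arrows point. Up to a null set, the horizontal lines of the rectangles correspond to the points of $\Omega$, and the heights of the strips define a probability measure $m$ with
\begin{equation}\label{q:m}
m[\omega_{n-1}\cdots\omega_0]=c\,\beta^{-s_n-n}.
\end{equation}
Under $m$ the sequence $(\omega_n)_{n\ge0}$ is a stationary, irreducible and aperiodic Markov chain, and $m(s_n=j)=c\beta^{-j}$.

The {\em $\beta$-odometer} $\tau:\Omega\to\Omega$ is defined as follows. Take the least $n$ for which $\omega_n$ is returning. Replace $\omega_n$ by the arrow from $s_{n+1}$ with label $a_n+1$, and replace $\omega_{n-1}\cdots\omega_0$ by the continuation that has all labels $0$. The map $\tau$ is injective, misses only the path with all labels $0$, and preserves $m$ by \eqref{q:m}. An invariant function is measurable with respect to the tail $\sigma$-algebra of $(\omega_n)$, which is trivial \cite{BF}, so $\tau$ is ergodic.

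\begin{remark}\label{r:add}
Among the paths of length $n$ from a given vertex, ordered lexicographically, the one with labels $a_{n-1}\cdots a_0$ has $\sum_{k<n}a_kG_k$ predecessors. So $\tau$ adds $1$ to this sum for all large $n$. By Lemma~\ref{l:sync} a point of $\Omega$ is determined by its labels. Thus $\tau$ is addition of $1$ in the numeration system $(G_n)$, as in \cite{GLT}.
\end{remark}

For a function $r:\N_0\to(0,1]$, let $\varphi^r$ be the suspension flow over $\tau$ with roof $r(s_0)$. It acts on
\[
Y_r=\{(\omega,x):\omega\in\Omega,\ 0\le x<r(s_0)\}
\]
and preserves the finite ergodic measure $\nu_r$ obtained by restricting the product of $m$ and Lebesgue measure. For $r=\ell$ the space $Y_r$ is the union of the rectangles $R_j$, and we call $\varphi^\ell$ the {\em horizontal flow}.

\subsection{Orbit segments}\label{ss:segments}
Write $\omega^{(n)}=(\cdots\omega_{n+1}\omega_n)\in\Omega$. The points of $Y_r$ with a given $\omega^{(n)}$ form a piece of orbit, which we call an {\em $n$-segment} of {\em type} $s_n$. An $n$-segment of type $j$ has length $(A^nr)(j)$, which is at most $G_n$ by Lemma~\ref{l:sync}. For type $0$ we denote the length by $t_n$. Thus $t_n=G_n$ if $r=1$, and $t_n=\beta^n$ if $r=\ell$. In general $t_n=\sum_{j\le n}u_{n-j}r(j)$, so
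\begin{equation}\label{q:tn}
t_n\beta^{-n}\ \text{ converges to a positive limit.}
\end{equation}
We will use three facts. The first two follow from the definition of $\tau$, and the third from \eqref{q:count} and \eqref{q:m}.
\begin{itemize}
\item[(s1)] An $(n+1)$-segment of type $j$ consists of $d_{j+1}$ $n$-segments of type $0$, followed by one of type $j+1$.
\item[(s2)] After the $n$-segment of $\omega^{(n)}$, the flow enters the $n$-segment of $\tau(\omega^{(n)})$.
\item[(s3)] $\nu_r\{(\omega,x):\omega^{(n)}\in B\}\le m(B)/c$ for measurable $B\subseteq\Omega$.
\end{itemize}
Segments of non-zero type can be very short, so we need to know that type $0$ comes up soon. Let $N(\omega)=\min\{k\ge1:s_0(\tau^k\omega)=0\}$.

\begin{lemma}\label{l:gap}
We have $m(N>L)\le\beta^{-L}$ for all $L\ge1$.
\end{lemma}

\begin{proof}
If $s_0(\omega)=j$, then $\omega_{j-1},\dots,\omega_0$ are climbing, so $\tau$ raises the label of an arrow $\omega_n$ with $n\ge j$. A path that has reached $0$ stays there while it reads the label $0$. So if $s_0(\tau\omega)\ne0$, then all $n+1$ new arrows are climbing and $s_0(\tau\omega)\ge j+1$. Therefore $N(\omega)>L$ implies $s_0(\tau^L\omega)\ge L$, and this event has measure $\beta^{-L}$.
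\end{proof}

\section{Singular spectrum}\label{s:singular}

In this section we estimate twisted sums over paths, first for independent phases and then for the phases $\e(\xi t_n)$. Fix $1<\beta_-<\beta_+$. Until the end of Section~\ref{ss:real} we assume that $\beta\in[\beta_-,\beta_+]$, and all constants will be uniform in this range.

\subsection{Twisted transition operators}
For $z$ in the unit circle $\T$ and a bounded function $V$ on $\N_0$, put
\[
(M(z)V)(j)=\Big(\sum_{0\le a<d_{j+1}}z^a\Big)V(0)+z^{d_{j+1}}V(j+1).
\]
So $M(1)=A$. For $z=(z_0,\dots,z_{n-1})\in\T^n$ let $M_n(z)=M(z_{n-1})\cdots M(z_0)$. Then
\begin{equation}\label{q:paths}
(M_n(z)V)(j)=\sum_w z^w\,V(\text{end of }w),
\end{equation}
where $w$ runs over the paths of length $n$ from $j$, and $z^w=\prod_k z_k^{a_k}$ if $w$ has labels $a_{n-1}\cdots a_0$. We use the supremum norm $|V|_\infty$ and the weaker norm $|V|_2=\Lambda(|V|^2)^{1/2}$. Note that
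\[
|V(0)|\le|V|_2\le c^{-1/2}|V|_\infty,\qquad |\Lambda(V)|\le c^{-1/2}|V|_2 .
\]

Let $\E$ denote integration with respect to Haar measure on $\T^n$. The monomials in \eqref{q:paths} are distinct, so $\E|(M_nV)(j)|^2=(A^n|V|^2)(j)$, and therefore
\begin{equation}\label{q:L2}
\E|M_nV|_2^2=\beta^n|V|_2^2 .
\end{equation}
We also have $|M(z)V|_\infty\le|V|_\infty+d_1|V(0)|$. Iterating this and using \eqref{q:L2} gives an inequality of Lasota--Yorke type,
\begin{equation}\label{q:LY}
\E|M_nV|_\infty\le|V|_\infty+C_1\beta^{n/2}|V|_2,\qquad C_1=\frac{\beta_+}{\sqrt{\beta_-}-1}.
\end{equation}

\subsection{Independent phases}
We want to show that the first moment of $|M_nV|_\infty$ is exponentially smaller than $\beta^{n/2}$. This cannot follow from \eqref{q:L2} alone: the same identity holds for the Rudin--Shapiro substitution, which has a Lebesgue spectral component \cite{Que}. The extra input is Lemma~\ref{l:sync}. It prevents $|M_n(z)V|_2$ from being almost constant in $z$.

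\begin{lemma}\label{l:peak}
For every $\eta>0$ there is an $n$ such that, whenever $|V|_2\ge\eta|V|_\infty$,
\[
\max_{z\in\T^n}|M_n(z)V|_2\ge2\beta^{n/2}|V|_2 .
\]
\end{lemma}

\begin{proof}
We may assume that $|V|_\infty=1$. Choose $J$ with $\sum_{j>J}\beta_-^{-j}\le\eta^2/2$, and put $c_-=1-1/\beta_-$ and $\eta_1=\eta\sqrt{c_-/2}$. Then $|V(j)|\ge\eta_1$ for some $j\le J$. By \eqref{q:count} we can choose $K>J$, independently of $\beta$, such that
\[
u_{K-J}\ge\frac{2}{\eta_1(\beta_--1)} .
\]
Consider the polynomial $Q(z)=\Lambda(M_K(z)V)$. By \eqref{q:paths} it is a sum over all paths of length $K$, in which a path from $i$ has weight $\beta^{-i}$. Write $Q=Q_1+Q_2$, where $Q_2$ collects the paths that start at some $i\ge1$ and only climb. There is one such path for each $i$, so the moduli of the coefficients of $Q_2$ add up to at most $1/(\beta_--1)$.

Let $w$ be a path of length $K$ from $0$ to $j$. By Lemma~\ref{l:sync}, every path that contributes to $Q_1$ and has the same labels as $w$ ends at $j$. So the coefficient of $z^w$ in $Q_1$ equals $V(j)$ times a sum of positive weights, one of which is $1$. Its modulus is therefore at least $\eta_1$. There are $u_{K-j}\ge u_{K-J}$ such paths $w$, with distinct monomials. For one of them the coefficient of $z^w$ in $Q_2$ has modulus at most $\eta_1/2$. Hence $Q$ has a coefficient of modulus at least $\eta_1/2$, and $|Q(z)|\ge\eta_1/2$ for some $z\in\T^K$.

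Extend this $z$ by $L$ coordinates equal to $1$. Since $\Lambda\circ A=\beta\Lambda$,
\[
|M_{K+L}(z)V|_2\ge c^{1/2}\beta^L\eta_1/2\ge(c_-\eta_1/2)\,\beta^L|V|_2 .
\]
Take $n=K+L$, with $L$ so large that $L>K$ and $\beta_-^{(L-K)/2}\ge4/(c_-\eta_1)$.
\end{proof}

\begin{lemma}\label{l:loss}
For every $\eta>0$ there are $n_0$ and $\delta\in(0,1)$ such that
\[
\E|M_nV|_2\le(1-\delta)\beta^{n/2}|V|_2
\]
whenever $n\ge n_0$ and $|V|_2\ge\eta|V|_\infty$.
\end{lemma}

\begin{proof}
Let $n_0$ be given by Lemma~\ref{l:peak}, assume that $|V|_\infty=1$, and put
\[
X(z)=\frac{|M_{n_0}(z)V|_2}{\beta^{n_0/2}|V|_2}.
\]
Then $\E X^2=1$ and $\max X\ge2$. The digits are bounded by $\beta_+$ and $|V|_2\ge\eta$, so $X$ has a Lipschitz constant that does not depend on $\beta$ or $V$. Thus $X\ge3/2$ on a set of measure at least some uniform $8\delta>0$. It follows that
\[
2-2\,\E X=\E(X-1)^2\ge2\delta .
\]
This is the claim for $n=n_0$. For larger $n$, condition on the first $n_0$ phases and apply \eqref{q:L2} and the Cauchy--Schwarz inequality.
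\end{proof}

\begin{proposition}\label{p:decay}
There are $C_2>0$ and $\rho<1$ such that
\[
\E|M_kV|_\infty\le C_2\,\rho^k\beta^{k/2}|V|_\infty
\]
for all $k\ge0$ and all bounded $V$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:loss} with $\eta=1/(4C_1)$, and fix $n\ge n_0$ with $\beta_-^{-n/2}\le1/4$. Put $\kappa=\delta/(2C_1)$ and $\Phi(V)=|V|_2+\kappa|V|_\infty$. This norm is uniformly equivalent to $|V|_\infty$.

If $|V|_2\ge\eta|V|_\infty$, then Lemma~\ref{l:loss} and \eqref{q:LY} give
\[
\beta^{-n/2}\,\E\Phi(M_nV)\le(1-\delta+\kappa C_1)|V|_2+\tfrac{\kappa}{4}|V|_\infty\le\big(1-\tfrac\delta2\big)\Phi(V).
\]
If $|V|_2<\eta|V|_\infty$, then $\Phi(V)\le(\eta+\kappa)|V|_\infty$, and \eqref{q:L2} and \eqref{q:LY} give
\[
\beta^{-n/2}\,\E\Phi(M_nV)\le|V|_2+\tfrac\kappa2|V|_\infty\le\Big(1-\frac{\kappa}{2(\eta+\kappa)}\Big)\Phi(V).
\]
So $\beta^{-n/2}\,\E\Phi(M_nV)\le\rho^n\Phi(V)$ for all $V$, with a uniform $\rho<1$. Disjoint blocks of $n$ phases are independent, so this inequality can be iterated. The fewer than $n$ factors that are left over only change the constant.
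\end{proof}

\subsection{Phases coming from a real frequency}\label{ss:real}
The phases $\e(\xi t_n)$ are far from independent. However, only blocks of one fixed length will matter, and on such a block we need only finitely many characters. Below, the norm of an operator is taken with respect to $|\cdot|_\infty$.

\begin{proposition}\label{p:exponent}
There is a finite set $\mathcal E(\beta_-,\beta_+)\subset[\beta_-,\beta_+]$ of algebraic numbers such that the following holds for every other $\beta\in[\beta_-,\beta_+]$. If $(t_n)$ is a real sequence for which $t_n\beta^{-n}$ has a non-zero limit, then for Lebesgue almost every $\xi\in\R$,
\[
\limsup_{n\to\infty}\frac1n\log\big\|M(\e(\xi t_{n-1}))\cdots M(\e(\xi t_0))\big\|<\frac12\log\beta .
\]
\end{proposition}

\begin{proof}
Let $U_k(z_0,\dots,z_{k-1})$ be the sum of $z^w$ over the paths of length $k$ from $0$ to $0$, with $U_0=1$. Applying Proposition~\ref{p:decay} to the indicator function of $\{0\}$ gives $\E|U_k|\le C_2\rho^k\beta^{k/2}$. By increasing $\rho<1$ we may assume that $\rho\sqrt{\beta_-}\ge1$.

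Consider a path $w_{p-1}\cdots w_0$ from a given vertex. Either it only climbs, or it has a first returning arrow $w_k$, for which there are at most $d_1$ choices. In the second case $w_k$ is followed by a path $w_{k-1}\cdots w_h$ from $0$ to $0$ and then by $h$ climbing arrows. So \eqref{q:paths} gives
\[
\|M_p(z)\|\le F_p(z):=1+d_1\sum_{0\le h\le k<p}|U_{k-h}(z_h,\dots,z_{k-1})| .
\]
We have $\E F_p\le C_3\,p^2\rho^p\beta^{p/2}$ with a uniform $C_3$. By Jensen's inequality we can therefore fix $p$, independently of $\beta$, such that
\[
\E\log F_p\le\tfrac p2\log\beta-2 .
\]

The function $\log F_p$ is continuous and depends on $\beta$ only through the string $d_1\cdots d_p$. For each of the finitely many strings that occur, choose a real trigonometric polynomial $P$ on $\T^p$ with $\log F_p\le P\le\log F_p+1$. Let $\mathcal E(\beta_-,\beta_+)$ be the set of roots in $[\beta_-,\beta_+]$ of the polynomials $\sum_{i<p}b_ix^i$, where $b\in\Z^p$ runs over the non-zero frequencies of all these $P$.

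Now let $\beta\notin\mathcal E(\beta_-,\beta_+)$, and let $P$ be the polynomial chosen for its string. For a non-zero frequency $b$ of $P$ put $\theta_j=\sum_{i<p}b_it_{jp+i}$. Then $\theta_j\beta^{-jp}$ has a non-zero limit. So, apart from finitely many terms, the $\theta_j$ are at mutual distance at least $1$. By Weyl's theorem \cite[Chapter 1, \S4]{KN}, this implies that $(\xi\theta_j)_j$ is uniformly distributed modulo $1$ for almost every $\xi$. Hence, for almost every $\xi$,
\[
\lim_{K\to\infty}\frac1K\sum_{j<K}P\big(\e(\xi t_{jp}),\dots,\e(\xi t_{jp+p-1})\big)=\E P\le\tfrac p2\log\beta-1 .
\]
Cut the product in the statement into blocks of length $p$ and a remainder of bounded norm. It follows that the upper limit is at most $\frac12\log\beta-\frac1p$.
\end{proof}

Let $\mathcal E$ be the union of the sets $\mathcal E(\beta_-,\beta_+)$ over the intervals $[1+\frac1{k+1},1+\frac1k]$ and $[k+1,k+2]$, $k\ge1$.

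\subsection{The spectral measures}
Fix $\beta\notin\mathcal E$ and a roof $r$, and write $\varphi=\varphi^r$. Let $f$ be a bounded measurable function on $Y_r$ that depends only on $x$ and on $\omega_{k-1}\cdots\omega_0$, for some $k\ge1$. Such functions are dense in $L^2(\nu_r)$. Put
\[
S_n^\xi(y)=\int_0^{t_n}\e(\xi x)f(\varphi_xy)\,dx\qquad(y\in Y_r).
\]

\begin{lemma}\label{l:twisted}
For almost every $\xi$ there are $C>0$ and $\lambda<\sqrt\beta$ such that $\|S_n^\xi\|_{L^2(\nu_r)}\le C\lambda^n$ for all $n\ge k$.
\end{lemma}

\begin{proof}
For $n\ge k$, the values of $f$ along an $n$-segment depend only on its type. Let $V_n(j)$ be the integral of $\e(\xi x)f(\varphi_xy)$ over an $n$-segment of type $j$ with initial point $y$. The function $V_k$ is bounded, and (s1) says that
\[
V_{n+1}=M(\e(\xi t_n))V_n .
\]
By \eqref{q:tn}, Proposition~\ref{p:exponent} applies to the sequence $(t_{n+k})_{n\ge0}$. So for almost every $\xi$ there is a $\lambda\in(1,\sqrt\beta)$ with $|V_n|_\infty=O(\lambda^n)$.

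Let $W_n$ be the supremum of the modulus of the same integral over all initial parts of $n$-segments. By (s1), $W_{n+1}\le d_1|V_n(0)|+W_n$, and hence $W_n=O(\lambda^n)$. Over any subinterval of an $n$-segment the integral has modulus at most $2W_n$.

A segment of type $0$ has length $t_n$. So by (s2), the orbit of $(\omega,x)$ up to time $t_n$ is covered by $N(\omega^{(n)})+1$ consecutive $n$-segments. With (s3) this gives
\[
\|S_n^\xi\|_{L^2(\nu_r)}^2\le\frac{4W_n^2}{c}\int_\Omega(N+1)^2\,dm ,
\]
and the integral is finite by Lemma~\ref{l:gap}.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{t:singular}
There is a set $\mathcal E$ of algebraic numbers, finite in each compact subinterval of $(1,\infty)$, such that for every $\beta\in(1,\infty)\setminus\mathcal E$ the $\beta$-odometer and the horizontal flow have singular spectrum. The same holds for $\varphi^r$ with any roof $r:\N_0\to(0,1]$.
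\end{theorem}

\begin{proof}
Take $f$ as above, and normalise the spectral measure by $\langle f\circ\varphi_x,f\rangle=\int\e(-x\zeta)\,d\sigma_f(\zeta)$. Let $I_n$ be the interval of length $1/t_n$ centred at $\xi$. By the spectral theorem,
\[
\|S_n^\xi\|_{L^2(\nu_r)}^2=\int_\R\Big|\frac{\sin\pi(\xi-\zeta)t_n}{\pi(\xi-\zeta)}\Big|^2d\sigma_f(\zeta)\ge\frac{4}{\pi^2}\,t_n^2\,\sigma_f(I_n).
\]
By Lemma~\ref{l:twisted} and \eqref{q:tn}, $t_n\sigma_f(I_n)=O(\lambda^{2n}\beta^{-n})\to0$ for almost every $\xi$. The differentiation theorem for measures shows that the absolutely continuous part of $\sigma_f$ has density $0$. The functions with singular spectral measure form a closed subspace, so $\varphi^r$ has singular spectrum.

For the odometer take $r=1$. If $g\in L^2(m)$ and $f(\omega,x)=g(\omega)$, then $\langle f\circ\varphi_n,f\rangle=\langle g\circ\tau^n,g\rangle$ for $n\in\Z$. So $\sigma_g$ is the image of $\sigma_f$ in $\R/\Z$, which is singular.
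\end{proof}

\section{Eigenvalues}\label{s:eigen}

In this section $\beta>1$ is arbitrary, and $\|x\|$ denotes the distance from a real number $x$ to $\Z$.

\subsection{A necessary condition}
A real number $\alpha$ is an eigenvalue of $\varphi^r$ if and only if there is a measurable function $g$ on $\Omega$ with $|g|=1$ and
\begin{equation}\label{q:eigen}
g(\tau\omega)=\e(\alpha\,r(s_0))\,g(\omega)\qquad m\text{-a.e.}
\end{equation}
For $r=1$ this says that $\e(\alpha)$ is an eigenvalue of $\tau$. The next proof adapts the martingale argument of Bressaud, Durand and Maass \cite{BDM} to the infinite tower.

\begin{lemma}\label{l:square}
If \eqref{q:eigen} holds, then $\sum_n\|\alpha t_n\|^2<\infty$.
\end{lemma}

\begin{proof}
By (s1), the point $(\omega,0)$ lies at time $\sum_{k<n}a_kt_k$ from the start of its $n$-segment. So $g(\omega)$ equals $\e(\alpha\sum_{k<n}a_kt_k)$ times a function of $\omega^{(n)}$. By the Markov property, the conditional expectation of $g$ given $\omega_{n-1}\cdots\omega_0$ has the form
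\[
X_n=\e\Big(\alpha\sum_{k<n}a_kt_k\Big)h_n(s_n),\qquad |h_n|\le1 .
\]
The martingale $X_n$ converges to $g$ in $L^2$. Since $m(s_n=0)=c$, we get $|h_n(0)|\to1$.

There is a $q\ge1$ such that the word $10^{q-1}$ labels a path from $0$ to $0$. Indeed, take $q=1$ if $d_1\ge2$, and otherwise let $q\ge2$ be minimal with $d_q>0$. The word $0^q$ labels such a path as well. The block $\omega_{n+q-1}\cdots\omega_n$ equals each of these two paths with probability $c\beta^{-q}$. On these two events $|X_{n+q}-X_n|$ equals
\[
|\e(\alpha t_{n+q-1})h_{n+q}(0)-h_n(0)|\qquad\text{and}\qquad|h_{n+q}(0)-h_n(0)|
\]
respectively. By orthogonality of martingale differences, $\sum_n\int|X_{n+q}-X_n|^2dm\le q$. So both sequences are square summable, and hence so is $|h_{n+q}(0)|\,|\e(\alpha t_{n+q-1})-1|$.
\end{proof}

\subsection{Weak mixing}
Pisot \cite{Pis} proved that if $\beta>1$ and $\sum_n\|\alpha\beta^n\|^2<\infty$ for some real $\alpha\ne0$, then $\beta$ is a {\em Pisot number}, that is, an algebraic integer whose other conjugates lie in the open unit disc. For the horizontal flow $t_n=\beta^n$, so Lemma~\ref{l:square} and ergodicity give the following theorem.

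\begin{theorem}\label{t:flow}
If $\beta$ is not a Pisot number, then the horizontal flow is weakly mixing.
\end{theorem}

For the odometer $t_n=G_n$. This sequence need not be close to a geometric progression, so Pisot's theorem does not apply. We show instead that an eigenvalue restricts the digits $d_n$.

\begin{theorem}\label{t:odometer}
For all but countably many $\beta>1$, every eigenvalue of the $\beta$-odometer is a root of unity of order at most $d_1$. The $\beta$-odometer is weakly mixing for all but countably many $\beta\in(1,2]$, and for Lebesgue almost every $\beta>1$.
\end{theorem}

\begin{proof}
Suppose that $\e(\alpha)$ is an eigenvalue with $k\alpha\notin\Z$ for $1\le k\le d_1$. Choose an integer $Q$ such that $\|k\alpha\|\ge1/Q$ for these $k$, and put $\varepsilon=1/(2Q(d_1+2))$. By Lemma~\ref{l:square} there are $n_0\ge1$ and integers $K_n$ with $|\alpha G_n-K_n|<\varepsilon$ for all $n\ge n_0$. We claim that $\beta$ is determined by the data
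\[
(Q,\ n_0,\ d_1\cdots d_{n_0},\ K_{n_0}),
\]
which range over a countable set.

Let $(\beta',\alpha')$ have the same data, and mark its quantities with a prime. Suppose that $d_1\cdots d_n=d'_1\cdots d'_n$ and $K_n=K'_n$ for some $n\ge n_0$. Then $G_j=G'_j$ for $j\le n$, and $|\alpha-\alpha'|<2\varepsilon/G_n$. Put $k=d_{n+1}-d'_{n+1}$, so that $|k|\le d_1$. By \eqref{q:G} we have $G_{n+1}-G'_{n+1}=k$, and hence
\[
\alpha G_{n+1}-\alpha'G'_{n+1}=k\alpha+(\alpha-\alpha')G'_{n+1}.
\]
At most $d_1+1$ arrows leave any vertex, so $G'_{n+1}\le(d_1+1)G_n$. Therefore
\[
|K_{n+1}-K'_{n+1}-k\alpha|<2\varepsilon+2\varepsilon(d_1+1)=1/Q .
\]
This forces $k=0$, and then $K_{n+1}=K'_{n+1}$. By induction all digits agree, and $\beta=\beta'$ by \eqref{q:one}. This proves the first statement. The statement about $(1,2]$ follows, because there $d_1=1$ and $\tau$ is ergodic.

It remains to treat an eigenvalue of order $q$ with $2\le q\le d_1$. Fix $q$ and $D=d_1$, so that $\beta\in(D,D+1]$. By Lemma~\ref{l:square} there is an $n_0$ such that $q$ divides $G_n$ for all $n\ge n_0$; fix $n_0$ too. By \eqref{q:G}, for $n\ge n_0$ the digit $d_n$ is determined modulo $q$ by the earlier digits. This leaves at most $\lceil(D+1)/2\rceil\le D$ values for it, so only $O(D^n)$ strings $d_1\cdots d_n$ can occur. If $D<\beta_0\le\beta<\beta'\le D+1$ have the same string, then \eqref{q:one} gives
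\[
\frac{\beta'-\beta}{(D+1)^2}\le\sum_{j=1}^nd_j(\beta^{-j}-\beta'^{-j})\le\beta_0^{-n}.
\]
So the bases in question that exceed $\beta_0$ form a set of measure $O((D/\beta_0)^n)$ for every $n$, which is a null set. Take the union over $q$, $D$, $n_0$ and rational $\beta_0>D$.
\end{proof}

Combining the three theorems determines the spectral type.

\begin{corollary}\label{c:type}
The horizontal flow has purely singular continuous spectrum for every non-Pisot $\beta\notin\mathcal E$, and in particular for every transcendental $\beta$. The $\beta$-odometer has purely singular continuous spectrum for almost every $\beta>1$, and for all but countably many $\beta\in(1,2]$.
\end{corollary}

\section{Examples}

\subsection{Transcendental bases}
For $\beta=\pi$, say, both systems have singular spectrum and the flow is weakly mixing. The next example shows that transcendence does not imply weak mixing of the odometer, and that the null set in Theorem~\ref{t:odometer} is uncountable.

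\begin{ex}
Let $d_1=5$ and choose $d_j\in\{1,3\}$ freely for $j\ge2$. The solution $\beta$ of $\sum_jd_j\beta^{-j}=1$ exceeds $5$, so $0<\sum_{i\ge1}d_{j+i}\beta^{-i}<1$ for all $j\ge1$. Hence $(d_j)$ is the digit sequence of $\beta$. All digits are odd, so \eqref{q:G} shows by induction that $G_n$ is even for $n\ge1$. By Remark~\ref{r:add}, $(-1)^{a_0}$ is an eigenfunction with eigenvalue $-1$. There are uncountably many such $\beta$. For the transcendental ones the odometer is not weakly mixing, although its suspension $\varphi^\ell$ is.
\end{ex}

\subsection{Parry numbers}
If $\beta$ is a Parry number, then $\{\ell_j:j\ge0\}$ is a finite alphabet, and
\[
\ell_j\mapsto\ell_0^{\,d_{j+1}}\,\ell_{j+1}
\]
(a word of $d_{j+1}+1$ letters) defines a primitive substitution on it, the {\em $\beta$-substitution}. By (s1), the map $\omega\mapsto(\ell_{s_0(\tau^k\omega)})_{k\in\Z}$ sends almost every point into the subshift of this substitution. The subshift is uniquely ergodic \cite{Que}, so it is a factor of the odometer. In the same way, its suspension for any choice of tile lengths is, after rescaling time, a factor of some $\varphi^r$. Singularity passes to factors, so Theorem~\ref{t:singular} has the following consequence. It makes no assumption on the characteristic polynomial of the substitution.

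\begin{corollary}
In each compact subinterval of $(1,\infty)$, for all but finitely many Parry numbers $\beta$, the subshift of the $\beta$-substitution has singular spectrum, and so does its tiling flow for every choice of tile lengths.
\end{corollary}

\begin{remark}
The set $\mathcal E$ arises only from the approximation step in Proposition~\ref{p:exponent}. We know of no $\beta$ for which the odometer or the flow has an absolutely continuous spectral component.
\end{remark}

\end{document}
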